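\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thma}{Theorem A}

\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\con}{{\rm con}}
\newcommand{\res}{{\rm res}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bZ}{{\mathbb Z}}

\title[Intrinsic ergodicity of coded shift spaces]{An elementary proof of intrinsic ergodicity for coded shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kucherenko, Schmoll and Wolf proved that a uniquely represented coded shift whose concatenation entropy exceeds its residual entropy has exactly one measure of maximal entropy, and that this measure is $\cG$-Bernoulli with explicit weights. We give a short elementary proof of the full statement. It compares the frequencies of blocks of generators with these weights by means of Gibbs' inequality. It needs no induced map, no ergodic theorem and no thermodynamic formalism for infinite alphabets.
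\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Every shift space over a finite alphabet carries an invariant measure whose entropy equals the topological entropy. If there is only one, the shift is called intrinsically ergodic, and one would like a formula for the measure. Among the coded shifts of Blanchard and Hansel \cite{BH} both behaviors occur: beta shifts and $S$-gap shifts are intrinsically ergodic \cite{ClTh}, while the Dyck shift is not \cite{Krieger}.

Kucherenko, Schmoll and Wolf \cite{KSW} found a general criterion under which a coded shift is intrinsically ergodic, together with a product formula for the measure. Their proof draws on several results about countable state Markov shifts. The aim of this paper is to derive their theorem from the basic properties of entropy on a finite alphabet and the inequality $\log t\le t-1$.

\subsection{Main results}
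Let $\cG$ be a nonempty set of nonempty words over a finite alphabet $\cA$; its elements are called generators. The \emph{concatenation set} $X_\con$ consists of those $x\in\cA^\bZ$ for which there are integers $\cdots<t_{-1}<t_0<t_1<\cdots$ with
\[
x_{t_j}\cdots x_{t_{j+1}-1}\in\cG\quad\text{for all } j\in\bZ.
\]
We call these integers \emph{cut points}. If every $x\in X_\con$ admits only one such set $\{t_j\}$, then $\cG$ \emph{uniquely represents} $X_\con$. The \emph{coded shift} $X=X(\cG)$ is the closure of $X_\con$, and its \emph{residual set} is $X_\res=X\setminus X_\con$. The \emph{concatenation entropy} $h_\con(X)$ and the \emph{residual entropy} $h_\res(X)$ are the suprema of the entropies of the invariant probability measures carried by $X_\con$ and by $X_\res$, respectively.

The \emph{$\cG$-cylinder} $\llb g_1\cdots g_k\rrb$ is the set of $x\in X_\con$ which have a cut point at $0$, followed by the generators $g_1,\dots,g_k$. An invariant probability measure $\mu$ is \emph{$\cG$-Bernoulli} if there are $p_g>0$ with $\sum_{g\in\cG}p_g=1$ and $c=\sum_{g\in\cG}|g|p_g<\infty$ such that
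\[
\mu(\llb g_1\cdots g_k\rrb)=\frac1c\,p_{g_1}\cdots p_{g_k}
\quad\text{for all } k\ge1 \text{ and } g_1,\dots,g_k\in\cG.
\]
We reprove the following result, which is \cite[Theorem B]{KSW}.

\begin{thma}
Suppose that $\cG$ uniquely represents $X_\con$ and that $h_\con(X)>h_\res(X)$. Then $X$ has exactly one measure of maximal entropy. This measure is $\cG$-Bernoulli with $p_g=e^{-|g|\htop(X)}$ and $c=\sum_{g\in\cG}|g|e^{-|g|\htop(X)}$.
\end{thma}

The idea is as follows. Take any measure of maximal entropy, and let $q_w$ be the relative frequency of the word $w$ among blocks of $k$ consecutive generators. Counting words shows that the weights $p_w=e^{-|w|\htop(X)}$ of these blocks have sum at most one. A direct estimate of the entropy shows that $\sum q_w\log(1/p_w)\le\sum q_w\log(1/q_w)$. By Gibbs' inequality this is possible only if $q=p$.

Uniqueness under a stronger entropy gap was known from work of Climenhaga and Thompson \cite{ClTh}; see also \cite{Cl,Pavlov}. The proof of Theorem A in \cite{KSW} induces on the points with a cut point at $0$, moves measures in both directions with Abramov's formula \cite{Ab}, computes the pressure of the induced potential, and applies the uniqueness theorem of Mauldin and Urba\'nski \cite{MU}. The summability hypotheses of that theorem are verified using results of Gurevich \cite{Gu}, Vere-Jones \cite{VJ}, and Burr, Das, Wolf and Yang \cite{BDWY}. Kucherenko, L\'opez and Wolf \cite{KLW} follow the same scheme for measures attaining $h_\con(X)$, and Hedges \cite{He} uses inducing to approximate the concatenation pressure by finite sets of generators. None of these results is used here. We never construct the $\cG$-Bernoulli measure or compute its entropy, and the relations $\sum p_g=1$ and $c<\infty$ come out of the proof instead of being needed for it.

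The individual ideas we use are classical. Lemma \ref{lem:McM} is McMillan's inequality \cite{McM}, proved by Karush's method \cite{Kar}; for coded shifts it appears in \cite{Pavlov}. The mean length formula in Lemma \ref{lem:cyl} is a case of Kac's lemma \cite{Kac}. Lemma \ref{lem:ent} could be deduced from Abramov's formula, and is akin to the entropy bound for word-valued sources \cite{TBH}. We prove it directly by a source coding argument, averaging over residue classes as in Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{Wal}. The extremal role of exponential weights goes back to Shannon \cite{Sh}, see also \cite{BRP}, and the comparison of an induced measure with a Bernoulli measure is a familiar device, see for instance \cite{PQS,PV}. Our contribution is the observation that these few inequalities suffice for Theorem A, and a self-contained proof built from them.

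Section \ref{sec:prelim} fixes notation and lists the textbook facts we quote. Section \ref{sec:coding} contains two counting lemmas. In Section \ref{sec:mme} we prove the entropy estimate and Theorem A, and recover two of the results of \cite{He,KLW} as a corollary.

\section{Preliminaries}\label{sec:prelim}
We write $\sigma$ for the left shift, $|w|$ for the length of a word, $x[m,n)=x_m\cdots x_{n-1}$, and $[u]=\{x\in X: x[0,|u|)=u\}$. Let $\cL_n(X)$ be the set of words of length $n$ occurring in $X$, and let $\cM_\sigma(X)$ be the set of invariant Borel probability measures on $X$. For a finite or countable probability vector $a$ put $H(a)=\sum_i a_i\log(1/a_i)$, with the conventions $\log(1/0)=\infty$ and $0\cdot\infty=0$. Then
\[
\htop(X)=\lim_{n\to\infty}\frac1n\log|\cL_n(X)|,\qquad
h_\sigma(\mu)=\lim_{n\to\infty}\frac1nH_n(\mu),
\]
where $H_n(\mu)$ is the entropy of the vector $(\mu([u]))_{u\in\cA^n}$.

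We quote three standard facts. The third serves only to show that the sets in the statement of Theorem A are measurable.
\begin{enumerate}
\item[(F1)] The map $\mu\mapsto h_\sigma(\mu)$ is affine \cite[Theorem 8.1]{Wal}.
\item[(F2)] For a shift space over a finite alphabet, $\htop(X)$ is the maximum of $h_\sigma(\mu)$ over $\mu\in\cM_\sigma(X)$, and it is attained \cite[Theorems 8.2, 8.6 and 8.7]{Wal}.
\item[(F3)] A continuous injection between Polish spaces maps Borel sets to Borel sets \cite[Theorem 15.1]{Kec}.
\end{enumerate}
We also recall Gibbs' inequality.

\begin{lemma}\label{lem:Gibbs}
Let $a_i,b_i\ge0$ be indexed by a finite or countable set, with $\sum a_i=1$ and $\sum b_i\le1$. Then $H(a)\le\sum a_i\log(1/b_i)$. If the two sides are equal and finite, then $a=b$.
\end{lemma}
\begin{proof}
Since $\log t\le t-1$, with equality only at $t=1$, we have
\[
a_i\log(1/a_i)+a_i\le a_i\log(1/b_i)+b_i,
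\]
with equality only if $a_i=b_i$. This remains true when $a_i$ or $b_i$ is zero. All terms are nonnegative, and summing over $i$ gives both claims.
\end{proof}

\section{Combinatorial Structure Arising from Coding}\label{sec:coding}
From now on $\cG$ uniquely represents $X_\con$. We number the cut points $t_j=t_j(x)$ of $x\in X_\con$ so that $t_{-1}<0\le t_0$, and we put
\[
E=\{x\in X_\con: t_0(x)=0\}.
\]
As observed in \cite{KSW}, concatenation $\pi:\cG^\bZ\to X$, $\pi(y)=\cdots y_{-1}.y_0y_1\cdots$, is a continuous injection when $\cG$ is given the discrete topology. So by (F3) the set $E=\pi(\cG^\bZ)$, the $\cG$-cylinders and $X_\con=\bigcup_{i\in\bZ}\sigma^iE$ are Borel. Since $t$ is a cut point of $x$ exactly when $\sigma^tx\in E$, the functions $t_j$ are Borel too.

A word $w$ has at most one factorization into generators, since otherwise the periodic point $\cdots w.ww\cdots$ would have two sets of cut points. We may therefore identify $\cG^k$ with the set of words made of $k$ generators, and these sets of words are disjoint for different $k$.

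\begin{lemma}\label{lem:McM}
We have $\sum_{g\in\cG}e^{-|g|\htop(X)}\le1$.
\end{lemma}
\begin{proof}
For $s>\htop(X)$, uniqueness of factorizations gives
\[
\sum_{k\ge1}\Big(\sum_{g\in\cG}e^{-s|g|}\Big)^k
=\sum_{k\ge1}\sum_{w\in\cG^k}e^{-s|w|}
\le\sum_{n\ge1}|\cL_n(X)|e^{-sn}<\infty.
\]
Hence $\sum_g e^{-s|g|}<1$. Now let $s$ decrease to $\htop(X)$.
\end{proof}

Let $\cM_\con=\{\mu\in\cM_\sigma(X):\mu(X_\con)=1\}$, and let $\mu\in\cM_\con$. Countably many translates of $E$ cover $X_\con$, so $\mu(E)>0$. For each $k\ge1$ the sets $\llb w\rrb$ with $w\in\cG^k$ partition $E$. Thus
\begin{equation}\label{eq:q}
q_w=\frac{\mu(\llb w\rrb)}{\mu(E)},\qquad w\in\cG^k,
\end{equation}
is a probability vector.

\begin{lemma}\label{lem:cyl}
Let $\mu\in\cM_\con$.
\begin{enumerate}
\item[(i)] For every $k\ge1$ we have $\sum_{w\in\cG^k}|w|\,q_w=k/\mu(E)$.
\item[(ii)] The measure $\mu$ is determined by its values on $\cG$-cylinders.
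\end{enumerate}
\end{lemma}
\begin{proof}
(i) For each $x\in X_\con$, the coordinate $0$ lies in exactly $k$ of the intervals $[t_j,t_{j+k})$. In other words, the sets $\sigma^i\llb w\rrb$ with $w\in\cG^k$ and $0\le i<|w|$ cover each point of $X_\con$ exactly $k$ times. Integrating gives $\sum_w|w|\,\mu(\llb w\rrb)=k$.

(ii) The sets $\sigma^i\llb g_1\cdots g_n\rrb$ with $g_1,\dots,g_n\in\cG$ and $0\le i<|g_1|$ partition $X_\con$. The word $x[0,n)$ is constant on each of them, because $i+n\le|g_1\cdots g_n|$. So for $u\in\cA^n$ the set $[u]\cap X_\con$ is the disjoint union of some of these sets, and $\mu([u])$ is the sum of the corresponding numbers $\mu(\llb g_1\cdots g_n\rrb)$.
\end{proof}

\section{Uniqueness of the Measure of Maximal Entropy}\label{sec:mme}
The only estimate we need bounds the entropy of $\mu$ by that of the vector \eqref{eq:q}.

\begin{lemma}\label{lem:ent}
Let $\mu\in\cM_\con$, $k\ge1$ and $q=(q_w)_{w\in\cG^k}$. Then
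\[
k\,h_\sigma(\mu)\le\mu(E)\,H(q).
\]
\end{lemma}
\begin{proof}
Fix $n\ge1$ and produce a random one-sided sequence as follows. Choose $\ell$ uniformly from $\{0,\dots,n\}$, write $\ell$ independent uniformly distributed letters, and then append infinitely many independent words with law $q$. For $u\in\cA^n$ let $Q(u)$ be the probability that the sequence begins with $u$. Then $\sum_uQ(u)=1$, so by Lemma \ref{lem:Gibbs},
\begin{equation}\label{eq:cross}
H_n(\mu)\le\int\log\frac1{Q(x[0,n))}\,d\mu(x).
\end{equation}

Let $x\in X_\con$ and put $w_j=x[t_j,t_{j+k})\in\cG^k$. For each $0\le r<k$ we have
\[
x_0x_1x_2\cdots=x[0,t_r)\,w_r\,w_{r+k}\,w_{r+2k}\cdots.
\]
One way for the random sequence to begin with $x[0,n)$ is therefore that $\ell=\min(t_r,n)$, the $\ell$ letters spell $x[0,\ell)$, and the first words drawn are those of $w_r,w_{r+k},\dots$ which start before position $n$. Since $t_r\le t_k$, this gives
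\[
Q(x[0,n))\ge\frac{|\cA|^{-\min(t_k,n)}}{n+1}
\prod_{\substack{j:\ 0\le t_j<n\\ j\equiv r \bmod k}}q_{w_j}.
\]
Let $f$ equal $\log(1/q_w)$ on $\llb w\rrb$ for $w\in\cG^k$, and $0$ outside $E$. Then $f\ge0$ and $\int f\,d\mu=\mu(E)H(q)$. Multiplying the $k$ inequalities above and taking logarithms, we obtain
\[
k\log\frac1{Q(x[0,n))}\le k\log(n+1)+k\min(t_k,n)\log|\cA|+\sum_{i=0}^{n-1}f(\sigma^ix).
\]
Integrate and divide by $n$. By \eqref{eq:cross} and the invariance of $\mu$,
\[
\frac{k}{n}H_n(\mu)\le\frac{k\log(n+1)}{n}
+k\log|\cA|\int\min\Big(\frac{t_k}{n},1\Big)\,d\mu+\mu(E)H(q).
\]
As $n\to\infty$ the integral tends to $0$ by bounded convergence.
\end{proof}

We can now prove Theorem A, in the following form.

\begin{theorem}\label{thm:main}
Suppose that $h_\con(X)>h_\res(X)$, and write $h=\htop(X)$. Then $X$ has exactly one measure of maximal entropy, and it is $\cG$-Bernoulli with $p_g=e^{-h|g|}$ and $c=\sum_{g\in\cG}|g|e^{-h|g|}$.
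\end{theorem}
\begin{proof}
By (F2) a measure of maximal entropy exists; let $\mu$ be any one. If $\alpha=\mu(X_\res)$ were positive, then splitting $\mu$ along the invariant sets $X_\res$ and $X_\con$ and using (F1) would give $h\le\alpha h_\res(X)+(1-\alpha)h<h$. So $\mu\in\cM_\con$.

Fix $k\ge1$ and put $p_w=e^{-h|w|}$ for $w\in\cG^k$. By Lemma \ref{lem:McM} we have $\sum_wp_w=(\sum_gp_g)^k\le1$. Applying Lemmas \ref{lem:ent}, \ref{lem:Gibbs} and \ref{lem:cyl}(i), in this order, we get
\begin{equation}\label{eq:chain}
\frac{k\,h_\sigma(\mu)}{\mu(E)}\le H(q)\le\sum_{w\in\cG^k}q_w\log\frac1{p_w}
=h\sum_{w\in\cG^k}|w|\,q_w=\frac{k\,h}{\mu(E)}.
\end{equation}
The two ends are equal and finite, so $q=p$ by Lemma \ref{lem:Gibbs}. That is,
\[
\mu(\llb g_1\cdots g_k\rrb)=\mu(E)\,p_{g_1}\cdots p_{g_k}
\quad\text{for all } g_1,\dots,g_k\in\cG.
\]
The case $k=1$ gives $\sum_gp_g=1$ and, by Lemma \ref{lem:cyl}(i), $c=\sum_g|g|p_g=1/\mu(E)<\infty$. Thus $\mu$ is $\cG$-Bernoulli with the stated constants. These constants do not depend on $\mu$, so $\mu$ is unique by Lemma \ref{lem:cyl}(ii).
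\end{proof}

The inequalities in \eqref{eq:chain} hold for every $\mu\in\cM_\con$, and with $h$ replaced by any $s\ge0$ such that $\sum_ge^{-s|g|}\le1$. This yields a statement with no hypothesis on $h_\res(X)$. The first equality in (i) below is the case of the zero potential in \cite[Theorem 1.1]{He}, and (ii) is contained in \cite[Theorem C]{KLW}.

\begin{corollary}
Suppose that $\cG$ uniquely represents $X_\con$.
\begin{enumerate}
\item[(i)] With $\cF$ ranging over the nonempty finite subsets of $\cG$,
\[
h_\con(X)=\sup_{\cF}\htop(X(\cF))=\min\Big\{s\ge0:\sum_{g\in\cG}e^{-s|g|}\le1\Big\}.
\]
\item[(ii)] At most one measure in $\cM_\con$ has entropy $h_\con(X)$. If it exists, it is $\cG$-Bernoulli with $p_g=e^{-|g|h_\con(X)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $s_0=\sup_\cF\htop(X(\cF))$. The concatenation set of $\cF$ is a finite union of translates of the compact set $\pi(\cF^\bZ)$. Hence it equals $X(\cF)$, so $X(\cF)\subset X_\con$, and (F2) gives $s_0\le h_\con(X)$. Lemma \ref{lem:McM}, applied to each $\cF$, gives $\sum_{g\in\cG}e^{-s_0|g|}\le1$. On the other hand, if $s\ge0$ and $\sum_ge^{-s|g|}\le1$, then \eqref{eq:chain} with $s$ in place of $h$ shows that $h_\con(X)\le s$. This proves (i). For (ii), repeat the second paragraph of the proof of Theorem \ref{thm:main} with $h=h_\con(X)$, using (i) in place of Lemma \ref{lem:McM}.
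\end{proof}

\end{document}
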